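\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}

\begin{document}

\title{\bf A short proof of the non-existence of separate variable solutions
to a porous medium equation with weighted source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar and Lauren\c{c}ot proved that, for $m>1$ and $N\ge1$, the equation
$$
-\Delta V-|x|^\sigma V+\frac{V^{1/m}}{m-1}=0, \qquad x\in\real^N,
$$
has no nontrivial nonnegative solution with finite energy when
$$
\sigma\ge\max\left\{\frac{2(m-1)(N-1)}{3m+1},\ \min\{N,2\}\,\frac{m-1}{m+1}\right\}.
$$
We deduce this theorem, endpoints included, from the monotonicity of a single
function of the radius. One computation covers all dimensions and requires
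neither a regularization nor a cut-off. When the inequality on $\sigma$ is
strict, the same function shows that the finite energy assumption can be
removed.
\end{abstract}

\section{Introduction}

This note gives a short proof of a non-existence theorem for the
reaction-diffusion equation
\begin{equation}\label{pme}
\partial_t u=\Delta u^m+|x|^\sigma u^m, \qquad t>0,\ x\in\real^N,
\end{equation}
where $N\ge1$, $m>1$ and $\sigma>0$. The theorem concerns nonnegative
\emph{separate variable solutions}
\begin{equation}\label{sep}
u(t,x)=(T-t)^{-1/(m-1)}U(x), \qquad 0\le t<T,
\end{equation}
which keep their shape until they blow up at time $T$. Such a function
solves~\eqref{pme} exactly when $V:=U^m$ solves
\begin{equation}\label{ell}
\Delta V+|x|^\sigma V=\frac{V^{1/m}}{m-1}, \qquad x\in\real^N.
\end{equation}

For $\sigma=0$, these solutions are the classical patterns of regional
blow-up, see \cite[Chapter~4]{S4}. For $\sigma>0$, Iagar and S\'anchez studied
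the radially symmetric ones by a phase space analysis \cite{IS20,IS22}. They
found the exponent
\begin{equation}\label{sigmac}
\sigma_c:=\frac{2(m-1)(N-1)}{3m+1}
\end{equation}
and constructed compactly supported profiles for $N\ge2$ and
$0<\sigma<\sigma_c$. They also excluded such profiles for large $\sigma$ and,
if $N\ge4$, for $\sigma_c\le\sigma\le2(N-3)$. Iagar and Lauren\c{c}ot
\cite{IL22} then removed the symmetry assumption and reached the whole range
$\sigma\ge\sigma_c$ for $N\ge4$, using a weighted Pohozaev identity inspired by
Filippas and Tertikas \cite{FT00}. Their later papers \cite{IL24,IL26}
on~\eqref{ell} deal with $\sigma<0$, and we know of no other proof of the
result of \cite{IL22}.

\medskip

\noindent\textbf{Main result}. We prove \cite[Theorem~1.1]{IL22}, which reads
as follows.

\begin{theorem}\label{th.main}
Let $m>1$ and assume that we are in one of the three cases
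\begin{enumerate}
\item $N\in\{1,2\}$ and $\sigma\ge N(m-1)/(m+1)$;
\item $N=3$ and $\sigma\ge2(m-1)/(m+1)$;
\item $N\ge4$ and $\sigma\ge\sigma_c$.
\end{enumerate}
If~\eqref{sep} solves Eq.~\eqref{pme} with a profile $U\ge0$ such that
\begin{equation}\label{energy}
U^m\in H^1(\real^N)\cap L^2(\real^N,|x|^\sigma dx),
\end{equation}
then $U\equiv0$. In the first two cases, the lower bound on $\sigma$ is larger
than $\sigma_c$.
\end{theorem}

The additional hypothesis $U\in L^{m+1}(\real^N)$ of \cite{IL22} is not needed
here. The third case is optimal, by the existence result of \cite{IS22}.

In \cite{IL22}, the equation is integrated over $\real^N$ against multipliers
carrying the regularized weight $(|x|^2+\varepsilon^2)^{\theta/2}$. This
requires a cut-off at infinity, estimates of the terms created by
$\varepsilon$, and passages to the limit $\varepsilon\to0$, and three choices
of $\theta$ are treated separately. We work instead on one sphere at a time.
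Two elementary identities produce a nondecreasing function $F$ of the radius.
It is nonnegative near the origin and $F(r)/r$ is integrable at infinity, so
that $F$ vanishes identically, and then so does $U$. The origin thus enters
only through a sign, and no approximation is needed. We also eliminate the
absorption term rather than the source term, and use a single exponent, which
does not depend on $\sigma$.

Differentiating an energy on spheres is a classical idea for linear equations,
see Kato \cite{Kato59}. Functions similar to $F$ are used for radial solutions
to semilinear equations in \cite{Ya91,SW13}, and the radial version of the
energy $E$ below appears in \cite{IL26}. Moreover, $F$ is the flux associated
with the multiplier $|x|^{k-N}(2x\cdot\nabla V+k(1+\delta)V)$, with $k$ and
$\delta$ given by~\eqref{k}, and this multiplier is of the type used in
\cite{FT00,IL22}. Our contribution is the reduction of the whole theorem to the
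monotonicity formula~\eqref{mono}.

\section{Proof of Theorem~\ref{th.main}}

We set
\begin{equation}\label{k}
\delta:=\frac{m-1}{m+1}\in(0,1), \qquad
k:=\begin{cases}
\min\{N,2\} & \text{if } N\le3,\\[2pt]
2(N-1)/(2+\delta) & \text{if } N\ge4.
\end{cases}
\end{equation}
Then $1\le k\le N$. Since $\sigma_c=2(N-1)\delta/(2+\delta)$, the assumption on
$\sigma$ reads $\sigma\ge k\delta$ in all three cases.

The weak solution $V=U^m\in H^1(\real^N)$ to~\eqref{ell} belongs to
$C^2(\real^N)$ by standard interior regularity \cite[Chapters~4 and~9]{GT01}.
Indeed, $|\Delta V|\le C(1+V)$ on bounded sets, so finitely many applications
of $W^{2,p}$ regularity and Sobolev embeddings show that $V$ is locally
H\"older continuous. By~\eqref{ell}, so is $\Delta V$, whence
$V\in C^2(\real^N)$.

\medskip

\noindent\textbf{Step 1. Two identities on spheres}. Let $\sph$ be the unit
sphere of $\real^N$ and $v(r,\omega):=V(r\omega)$ for $r\ge0$ and
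$\omega\in\sph$. When $N=1$, $\sph=\{-1,1\}$ carries the counting measure and
all derivatives in $\omega$ are zero. For $r>0$, Eq.~\eqref{ell} becomes
\begin{equation}\label{polar}
v_{rr}+\frac{N-1}{r}v_r+\frac{1}{r^2}\Delta_\omega v+r^\sigma v
=\frac{v^{1/m}}{m-1}.
\end{equation}
We introduce the nonnegative functions of $r$
$$
M:=\int_\sph v^2, \qquad A:=\int_\sph v_r^2, \qquad
B:=\frac{1}{r^2}\int_\sph|\nabla_\omega v|^2, \qquad
D:=\int_\sph\frac{v^{(m+1)/m}}{m-1},
$$
and the energy
$$
E:=A-B+r^\sigma M-(1+\delta)D.
$$
All of them are $C^1$ on $(0,\infty)$, and $M$ is $C^2$ on $[0,\infty)$.
Multiplying~\eqref{polar} by $2v_r$, integrating over $\sph$ and using
$1+\delta=2m/(m+1)$, we find
$$
A'+\frac{2(N-1)}{r}A-\frac{(r^2B)'}{r^2}+r^\sigma M'=(1+\delta)D',
$$
that is,
\begin{equation}\label{id1}
rE'=-2(N-1)A+2B+\sigma r^\sigma M.
\end{equation}
Multiplying~\eqref{polar} by $v$ instead gives
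$$
D=\frac12\Big(M''+\frac{N-1}{r}M'\Big)-A-B+r^\sigma M,
$$
which we insert in the definition of $E$ to obtain
\begin{equation}\label{id2}
E+\frac{1+\delta}{2}\Big(M''+\frac{N-1}{r}M'\Big)
=(2+\delta)A+\delta B-\delta r^\sigma M.
\end{equation}

\medskip

\noindent\textbf{Step 2. A monotone function}. For $r>0$, we define
\begin{equation}\label{F}
F:=r^kE+\frac{k(1+\delta)}{2}\Big[r^{k-1}M'+(N-k)r^{k-2}M\Big].
\end{equation}
The derivative of the square bracket is
$$
r^{k-1}\Big(M''+\frac{N-1}{r}M'\Big)+(N-k)(k-2)r^{k-3}M.
$$
Adding $k$ times~\eqref{id2} to~\eqref{id1} therefore yields
\begin{equation}\label{mono}
r^{1-k}F'=\alpha A+(2+k\delta)B+(\sigma-k\delta)r^\sigma M+\beta\,\frac{M}{r^2},
\end{equation}
where
$$
\alpha:=k(2+\delta)-2(N-1), \qquad \beta:=\frac{k(1+\delta)}{2}(N-k)(k-2).
$$
If $N\le3$, then $k\ge N-1$ and $k\in\{N,2\}$, so that $\alpha>0$ and
$\beta=0$. Note that $\alpha>0$ is equivalent to $k\delta>\sigma_c$, which is
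the last assertion of the theorem. If $N\ge4$, then $2\le 2(N-1)/3<k<N$, so
that $\beta>0$, while $\alpha=0$. In both cases, the four terms on the
right-hand side of~\eqref{mono} are nonnegative and $F$ is nondecreasing.

\medskip

\noindent\textbf{Step 3. Non-existence}. As $r\to0$, the energy $E$ stays
bounded, because $A+B=\int_\sph|\nabla V(r\omega)|^2\,d\omega$, and
$$
M'(r)\longrightarrow 2V(0)\int_\sph\omega\cdot\nabla V(0)\,d\omega=0.
$$
Since $1\le k\le N$, the first two terms in~\eqref{F} tend to zero and the
third one is nonnegative. By monotonicity, $F\ge0$ on $(0,\infty)$.

Next, the inequalities $E\le A+r^\sigma M$ and $M'\le A+M$ give
\begin{equation}\label{upper}
F\le Cr^k(A+r^\sigma M), \qquad r\ge1,
\end{equation}
with $C$ depending only on $m$ and $N$. Using $k\le N$ and~\eqref{energy}, we
obtain
$$
\int_1^\infty\frac{F(r)}{r}\,dr
\le C\int_{\real^N}\big(|\nabla V|^2+|x|^\sigma V^2\big)\,dx<\infty.
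$$
As $F$ is nonnegative and nondecreasing, this forces $F\equiv0$, so that each
term in~\eqref{mono} vanishes. If $N\ge4$, then $M\equiv0$, that is,
$V\equiv0$. If $N\le3$, then $A\equiv0$, so that $V$ is the constant $V(0)$,
which is zero by~\eqref{energy}. Theorem~\ref{th.main} is proved. \qed

\medskip

We end with a by-product of~\eqref{mono}, which plays no role in the proof
above.

\begin{remark*}
\emph{If $\sigma>k\delta$, then zero is the only nonnegative solution
$V\in C^2(\real^N)$ to~\eqref{ell}, with no condition at infinity.}

Indeed, \eqref{mono}, \eqref{upper} and $F\ge0$ were obtained
without~\eqref{energy}. It thus suffices to show that $F(r)\to0$ as
$r\to\infty$, since then $F\equiv0$ and~\eqref{mono} gives $M\equiv0$. We use
Kaplan's eigenfunction argument \cite{Kap63}. Let $\Omega$ be the ball centered
at the origin whose first Dirichlet eigenvalue is $1/4$, and let $\varphi>0$ be
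the corresponding eigenfunction with integral one. For $r=|x_0|$ large, the
function $w(y):=r^{m\sigma/(m-1)}V(x_0+r^{-\sigma/2}y)$ solves
$$
\Delta w+c(y)w=\frac{w^{1/m}}{m-1} \ \text{ in }\Omega, \qquad
c(y):=r^{-\sigma}|x_0+r^{-\sigma/2}y|^\sigma\in[1/2,2].
$$
Since $w\ge0$ and $\partial_\nu\varphi\le0$ on $\partial\Omega$, Green's
formula and Jensen's inequality give
$$
\frac14\int_\Omega w\varphi\le\frac{1}{m-1}\int_\Omega w^{1/m}\varphi
\le\frac{1}{m-1}\Big(\int_\Omega w\varphi\Big)^{1/m}.
$$
Hence $\|w\|_{L^1(\Omega/2)}\le C$, where from now on $C$ denotes constants
independent of $x_0$. As $\Delta w+2w\ge0$, the local maximum principle and the
interior gradient estimate \cite[Theorems~9.20 and~3.9]{GT01} give
$$
\sup_{\Omega/4}w\le C\|w\|_{L^1(\Omega/2)}\le C, \qquad
|\nabla w(0)|\le C\sup_{\Omega/4}\,(w+|\Delta w|)\le C.
$$
Scaling back, $|\nabla V(x_0)|^2+r^\sigma V(x_0)^2\le Cr^{-\sigma/\delta}$.
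By~\eqref{upper}, $0\le F(r)\le Cr^{k-\sigma/\delta}$ for large $r$, and the
right-hand side tends to zero.
\end{remark*}

\end{document}
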